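\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Lip}{\operatorname{Lip}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\subjclass[2010]{26A16; 46A16; 46B20}
\keywords{Metric space, Lipschitz-free space, $p$-Banach space, Lipschitz algebra}

\begin{document}

\title[Weighted metrics and Lipschitz-free spaces]{Weighted metrics and Lipschitz-free spaces over unbounded metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

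\begin{abstract}
Albiac, Ansorena, C\'uth and Doucha associated with each metric space, in a functorial way, a bounded metric space with the same Lipschitz-free $p$-spaces up to isomorphism, $0<p\le 1$. We give a short proof of their theorem. Every positive weight on a pointed metric space defines a new metric, for which multiplication by the weight is a bounded operation on Lipschitz maps. Using this fact twice, for a weight and for its reciprocal, gives the isomorphism and its inverse. The proof needs neither duality nor auxiliary $p$-metric spaces, and it lowers the bound for the distortion when $p<1$ from $6^{1/p}$ to $3\cdot 4^{1/p-1}$.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
The Lipschitz-free space $\F(\MM)$ over a pointed metric space $\MM$ turns Lipschitz maps from $\MM$ into Banach spaces into linear operators. Its dual is the space $\Lip_0(\MM)$ of scalar Lipschitz functions that vanish at the base point. For $0<p\le 1$, the space $\F_p(\MM)$ does the same for maps into $p$-Banach spaces. We refer to \cite{Weaver} and \cite{AACDp} for the general theory.

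Many arguments about these spaces multiply Lipschitz functions, and so are easier when $\MM$ is bounded. One would therefore like to make the metric bounded without changing the free space. For a Banach space one may pass to the unit ball, by a theorem of Kaufmann \cite{Kaufmann}. Truncating the metric does not work in general: it turns $\F(\mathbb{Z}^2)$, which does not embed in $L_1$ \cite{NS}, into a copy of $\ell_1$ (see \cite{CK} for a recent study of truncated metrics). The general problem was solved by Albiac, Ansorena, C\'uth and Doucha \cite[Theorem A]{AACD}. Our aim is to give a simpler proof of their result, in the following form.

\begin{thmx}\label{thm:A}
Every metric space $\MM$ carries a bounded metric $\rho$ such that, with $\B(\MM)=(\MM,\rho)$, the spaces $\F_p(\MM)$ and $\F_p(\B(\MM))$ are isomorphic for all $0<p\le 1$, with distortion at most $3\cdot 4^{1/p-1}$. Every bi-Lipschitz map from $\MM$ into $\NN$ is also bi-Lipschitz from $\B(\MM)$ into $\B(\NN)$. Thus $\B$ is a functor on the category of metric spaces and bi-Lipschitz maps.
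\end{thmx}

The isomorphism is multiplication by a weight that grows like the distance to the base point. This idea belongs to \cite{AACD} and, for $p=1$ and in dual form, to Weaver \cite[Theorem 2.20]{Weaver}. In \cite{AACD} the bounded space is a subset of $\F(\MM)$, so its distances have to be estimated, from above by a decomposition and from below by duality. For $p<1$ the isomorphism is first built for an auxiliary $p$-metric space $\B_p(\MM)\subset\F_p(\MM)$, which is then compared with $\B(\MM)$. The isomorphism and its inverse are bounded by different arguments.

We arrive at the same space and the same operators without these steps. For an \emph{arbitrary} weight $a$ we define a metric $d_a$ by an integral, so that the triangle inequality is automatic and the distances are known exactly. A one-line lemma shows that multiplication by $a$ sends $d$-Lipschitz maps to $d_a$-Lipschitz maps. Since the lemma assumes nothing about the weight, it bounds both the isomorphism and its inverse. What remains is the inequality $(d_{1/w})_w\le 3d$ for $w=1+d(\cdot,0)$, which involves neither $p$ nor any linear structure.

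The second main result of \cite{AACD} follows from the same estimates.

\begin{thmx}\label{thm:B}
Let $\MM$ be a pointed metric space and $w=1+d(\cdot,0)$. The product $f\odot g=fg/(3w)$ makes $\Lip_0(\MM)$ a Banach algebra under the Lipschitz norm.
\end{thmx}

The scalars may be real or complex throughout.

Section~\ref{sec:main} contains the complete proof of Theorem~\ref{thm:A}. In Section~\ref{sec:compare}, which is not needed for either theorem, we identify our space with the one in \cite{AACD} and treat all the weights allowed there, with the same constant for $p=1$ and a smaller one for $p<1$. Theorem~\ref{thm:B} is proved in Section~\ref{sec:algebra}.

\subsection{Terminology}
Metric spaces are nonempty, and in each of them we fix a base point, denoted by $0$. We write $\Lip(f)$ for the least Lipschitz constant of $f$. A map $f\colon(\MM,d)\to(\NN,d')$ is \emph{$C$-bi-Lipschitz}, where $C\ge1$, if
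\[
C^{-1}d(x,y)\le d'(f(x),f(y))\le C\,d(x,y),\quad x,y\in\MM.
\]
Such a map need not be onto, and need not preserve the base point. The \emph{distortion} of a linear isomorphism $T$ is $\|T\|\,\|T^{-1}\|$.

\section{A bounded metric with the same Lipschitz-free $p$-spaces for $0<p\le 1$}\label{sec:main}
\noindent
In this section we prove Theorem~\ref{thm:A}. The isomorphism is obtained in Theorem~\ref{thm:iso}, and the functoriality in Proposition~\ref{prop:functor}.

\subsection{Background on $p$-Banach spaces}
In a $p$-Banach space the triangle inequality takes the form $\|u+v\|^p\le\|u\|^p+\|v\|^p$. By the concavity of $t\mapsto t^p$, this implies
\begin{equation}\label{eq:kappa}
\|u+v\|\le\kappa\,(\|u\|+\|v\|),\quad\text{where }\kappa=2^{1/p-1}.
\end{equation}

About $\F_p(\MM)$ we only use its defining property (see \cite[Theorem 4.5]{AACDp}). It is a $p$-Banach space with an isometric map $\delta_\MM\colon\MM\to\F_p(\MM)$ such that $\delta_\MM(0)=0$ and $\delta_\MM(\MM)$ spans a dense subspace. For every Lipschitz map $f$ from $\MM$ into a $p$-Banach space with $f(0)=0$, there is a linear operator of norm $\Lip(f)$ on $\F_p(\MM)$ that sends each $\delta_\MM(x)$ to $f(x)$. As usual, $\F(\MM)=\F_1(\MM)$.

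\subsection{Construction of the metric in Theorem~\ref{thm:A}}
A \emph{weight} on $\MM$ is any function $a\colon\MM\to(0,\infty)$.

\begin{Definition}\label{def:metric}
Let $a$ be a weight on $(\MM,d,0)$. For $x\in\MM$ and $t>0$, put $x_t=x$ if $t<a(x)$, and $x_t=0$ otherwise. Define
\[
d_a(x,y)=\int_0^\infty d(x_t,y_t)\,dt,\quad x,y\in\MM.
\]
\end{Definition}

The integrand is a step function, and
\begin{equation}\label{eq:formula}
d_a(x,y)=a(x)\,d(x,y)+\bigl(a(y)-a(x)\bigr)\,d(y,0)\quad\text{if }a(x)\le a(y).
\end{equation}
So $d_a$ is finite and vanishes only on the diagonal. Symmetry and the triangle inequality hold under the integral sign. Hence $d_a$ is a metric. Since $0_t=0$ for all $t$, we also have $d_a(x,0)=a(x)\,d(x,0)$.

\begin{Lemma}\label{lem:weight}
Let $a$ be a weight on $(\MM,d,0)$, and let $f$ be a $1$-Lipschitz map from $(\MM,d)$ into a $p$-Banach space with $f(0)=0$. Then $af$ is $\kappa$-Lipschitz on $(\MM,d_a)$.
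\end{Lemma}

\begin{proof}
If $a(x)\le a(y)$, apply \eqref{eq:kappa} and \eqref{eq:formula} to
\[
a(y)f(y)-a(x)f(x)=a(x)\bigl(f(y)-f(x)\bigr)+\bigl(a(y)-a(x)\bigr)f(y).\qedhere
\]
\end{proof}

\begin{Remark}
The integral metric on step functions with values in a metric space is classical; it comes from the construction of Hartman and Mycielski \cite{HM}. The identity in the proof above is the usual product rule, on which the estimates in \cite{AACD} also rest. For general weighted operators between free spaces, see \cite{ACP}.
\end{Remark}

We now choose
\[
w(x)=1+d(x,0),\qquad \rho=d_{1/w},\qquad \B(\MM)=(\MM,\rho,0).
\]
The space $\B(\MM)$ is bounded, because $\rho(x,0)=d(x,0)/w(x)<1$. Applying Definition~\ref{def:metric} again, to the metric $\rho$ and the weight $w$, gives a third metric $\rho_w$.

\begin{Lemma}\label{lem:back}
For all $x,y\in\MM$ we have $\rho_w(x,y)\le 3\,d(x,y)$ and
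\begin{equation}\label{eq:compare}
d(x,y)\le\max\{w(x),w(y)\}\,\rho(x,y)\le 2\,d(x,y).
\end{equation}
\end{Lemma}

\begin{proof}
Assume that $w(x)\ge w(y)$. Formula \eqref{eq:formula}, used for $d_{1/w}$ and for $\rho_w$, reads
\begin{align}
w(x)\,\rho(x,y)&=d(x,y)+\bigl(w(x)-w(y)\bigr)\,\rho(y,0),\label{eq:first}\\
\rho_w(x,y)&=w(y)\,\rho(x,y)+\bigl(w(x)-w(y)\bigr)\,\rho(x,0).\label{eq:second}
\end{align}
In each line the last term lies between $0$ and $d(x,y)$, since $w$ is $1$-Lipschitz for $d$ and $\rho(\cdot,0)<1$. So the first line gives \eqref{eq:compare}, and then the second gives $\rho_w(x,y)\le 2\,d(x,y)+d(x,y)$.
\end{proof}

\begin{Theorem}\label{thm:iso}
Let $\B=\B(\MM)$ and $0<p\le 1$. The formulas
\[
P(\delta_\MM(x))=w(x)\,\delta_\B(x),\qquad Q(\delta_\B(x))=\frac{\delta_\MM(x)}{w(x)}
\]
define mutually inverse operators $P\colon\F_p(\MM)\to\F_p(\B)$ and $Q\colon\F_p(\B)\to\F_p(\MM)$, with $\|P\|\,\|Q\|\le 3\cdot 4^{1/p-1}$.
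\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:weight}, the map $\delta_\MM/w$ is $\kappa$-Lipschitz for $d_{1/w}=\rho$. By the same lemma, $w\,\delta_\B$ is $\kappa$-Lipschitz for $\rho_w$, and so $3\kappa$-Lipschitz for $d$ by Lemma~\ref{lem:back}. Both maps vanish at $0$. Hence $Q$ and $P$ exist, with $\|Q\|\le\kappa$ and $\|P\|\le3\kappa$. The operators $QP$ and $PQ$ fix every $\delta_\MM(x)$ and every $\delta_\B(x)$, respectively, so both are the identity.
\end{proof}

\subsection{Functoriality}
Since $\MM$ and $\B(\MM)$ have the same points, we set $\B(f)=f$. Identities and compositions are then preserved, and the next statement completes the proof of Theorem~\ref{thm:A}.

\begin{Proposition}\label{prop:functor}
If $f\colon\MM\to\NN$ is bi-Lipschitz, then so is $f\colon\B(\MM)\to\B(\NN)$.
\end{Proposition}

\begin{proof}
Use primes for the objects attached to $\NN$. Let $f$ be $C$-bi-Lipschitz, and put $b=d'(f(0),0)$ and $A=C(1+b)$. For every $x\in\MM$,
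\begin{align*}
w'(f(x))&\le 1+b+C\,d(x,0)\le A\,w(x),\\
w(x)&\le 1+Cb+C\,d'(f(x),0)\le A\,w'(f(x)).
\end{align*}
So $f$ changes distances by a factor of at most $C$, and weights by a factor of at most $A$. By \eqref{eq:compare}, it is $2AC$-bi-Lipschitz from $\rho$ to $\rho'$.
\end{proof}

\section{The weighted metrics versus subsets of $\F(\MM)$}\label{sec:compare}
\noindent
Here we check that the argument of Section~\ref{sec:main} loses none of the generality of \cite{AACD}. We first realize $d_a$ inside the free space. This amounts to a known formula for the norm of a combination of two Dirac masses (see \cite[Lemma 11]{CJ}), and the test function below is the one used in \cite[Lemma 2.5]{AACD}.

\begin{Proposition}\label{prop:isometry}
For every weight $a$, the map $a\,\delta_\MM$ is an isometry from $(\MM,d_a)$ into $\F(\MM)$.
\end{Proposition}

\begin{proof}
It is $1$-Lipschitz by Lemma~\ref{lem:weight} with $p=1$. If $a(x)\le a(y)$, the $1$-Lipschitz function $f=d(\cdot,y)-d(0,y)$ vanishes at $0$ and satisfies $a(x)f(x)-a(y)f(y)=d_a(x,y)$ by \eqref{eq:formula}. This gives the reverse inequality.
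\end{proof}

Let $\alpha\colon(0,\infty)\to(0,\infty)$ be $L$-Lipschitz, with $t\le D\alpha(t)$ for all $t>0$. Put $K=LD$; letting $t\to\infty$ shows that $K\ge1$. In the next theorem we take $w(x)=\alpha(d(x,0))$ for $x\ne0$, and $w(0)=1$ (this value plays no role). By Proposition~\ref{prop:isometry}, the space $\B(\MM,\alpha)=(\MM,d_{1/w},0)$ is isometric to the subset $\{\delta_\MM(x)/w(x)\colon x\in\MM\}$ of $\F(\MM)$, which bears the same name in \cite{AACD}. The choice $\alpha(t)=1+t$ gives $\B(\MM)$.

\begin{Theorem}\label{thm:general}
The space $\B(\MM,\alpha)$ is bounded, and the following hold.
\begin{enumerate}[label={(\roman*)}, leftmargin=*, widest=ii]
\item For every $0<p\le1$, the formulas in Theorem~\ref{thm:iso} define an isomorphism between $\F_p(\MM)$ and $\F_p(\B(\MM,\alpha))$ with distortion at most $4^{1/p-1}(1+2K)$.
\item Every bi-Lipschitz map $f\colon\MM\to\NN$ with $f(0)=0$ is bi-Lipschitz from $\B(\MM,\alpha)$ into $\B(\NN,\alpha)$.
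\end{enumerate}
\end{Theorem}

\begin{proof}
Put $\rho=d_{1/w}$. Then $\rho(x,0)=d(x,0)/w(x)\le D$ and $\rho_w(x,0)=d(x,0)$. The identities \eqref{eq:first} and \eqref{eq:second} hold for every weight. If $x,y\ne0$, their last terms now lie between $0$ and $K\,d(x,y)$, so
\begin{equation}\label{eq:compareK}
d(x,y)\le\max\{w(x),w(y)\}\,\rho(x,y)\le(1+K)\,d(x,y)
\end{equation}
and $\rho_w(x,y)\le(1+2K)\,d(x,y)$. Thus (i) is proved as Theorem~\ref{thm:iso} was, with $1+2K$ in place of $3$.

For (ii), let $f$ be $C$-bi-Lipschitz and put $A=1+K(C-1)$. If $C^{-1}\le s/t\le C$, then
\[
\alpha(s)\le\alpha(t)+L(C-1)t\le A\,\alpha(t).
\]
So $f$ changes the weight of each $x\ne0$ by a factor of at most $A$. The claim follows from \eqref{eq:compareK} for pairs of nonzero points, and from $\rho(x,0)=d(x,0)/w(x)$ for the other pairs.
\end{proof}

\begin{Remark}
The bound in \cite[Theorem 2.10]{AACD} is $1+2K$ for $p=1$, as here. For $p<1$ it is $(1+K^p)^{1/p}(1+2K^p)^{1/p}$. Ours is smaller, since
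\[
4^{1-p}(1+2K)^p\le 4K^p<(1+K^p)(1+2K^p).
\]
The constant $3^{1/p}$ mentioned in the introduction of \cite{AACD} is the one obtained there for the $p$-metric space $\B_p(\MM)$, which depends on $p$.
\end{Remark}

\begin{Example}
Let $\MM=[0,\infty)$, $w(x)=1+x$ and $p=1$. For $x>y$, formulas \eqref{eq:first} and \eqref{eq:second} give
\[
\rho(x,y)=\frac{(x-y)(1+2y)}{(1+x)(1+y)},\qquad \rho_w(x,y)=\frac{(x-y)(1+x+2y)}{1+x}.
\]
Proposition~\ref{prop:isometry}, applied to $d_{1/w}$ and to $\rho_w$, shows that $\|Q\|=1$ and $\|P\|=\sup_{x>y}\rho_w(x,y)/(x-y)=3$. So the estimate in Theorem~\ref{thm:iso} is attained for $p=1$.
\end{Example}

\section{A submultiplicative product on $\Lip_0(\MM)$}\label{sec:algebra}
\noindent
We return to the weight $w=1+d(\cdot,0)$ and the metric $\rho=d_{1/w}$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The product $\odot$ is bilinear, commutative and associative. It is therefore enough to show that $fg/w$ is $3$-Lipschitz whenever $f,g\in\Lip_0(\MM)$ are $1$-Lipschitz. Put $h=g/w$. Then $|f|\le w$ and $|h|\le1$, and $h$ is $1$-Lipschitz for $\rho$ by Lemma~\ref{lem:weight} with $p=1$. Hence, by \eqref{eq:compare},
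\begin{align*}
|f(x)h(x)-f(y)h(y)|&\le|f(x)|\,|h(x)-h(y)|+|f(x)-f(y)|\,|h(y)|\\
&\le w(x)\,\rho(x,y)+d(x,y)\le 3\,d(x,y).\qedhere
\end{align*}
\end{proof}

\end{document}
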